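# Write-Optimal Dynamic Data Structures and the Limits of Trading Writes for Reads

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how many of the writes of a dynamic data structure can be replaced by reads. The question comes from memories in which writing costs much more than reading. Suppose that the memory of a structure with update time $t$ splits into $c$ strata, and that each stratum is updated using only lower ones. We show that it then suffices to append each update to a log and make $o(1)$ further writes, at a slowdown of $(t\log n)^{O(c)}$. The same techniques give a constant number of writes per update, with polylogarithmic time, for fully dynamic orthogonal range searching in every fixed dimension, fully dynamic planar point location, and planar nearest neighbors under insertions.

We complement this with unconditional cell-probe lower bounds for long words, in which updates may read as much as they like. The exponent $\Theta(c)$ is optimal. Without stratification, there is a problem solvable with $k$ writes and $O(k\log n)$ reads per operation for which $(1-\epsilon)k$ writes force linear query time. Augmented trees with a non-commutative augmentation also cannot have constant write cost. Our tools are implicit sorting by function inversion, and a chronogram argument based on lossless condensers.

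## 1 Introduction

In several non-volatile memory technologies, a write costs $\omega\gg1$ times as much as a read. An algorithm for such a memory should read more if this lets it write less. Blelloch et al. [5] asked which techniques achieve such trades and what their fundamental limits are. This paper addresses both questions for dynamic data structures.

Blelloch, Gu, Shun and Sun [6] showed that Delaunay triangulations, $k$-d trees, interval trees and priority search trees can be *built* with a linear number of writes. Dynamic augmented trees were the case in which their bounds were not optimal. Their $\alpha$-labeling makes $O(\log_\alpha n)$ writes per update and multiplies the reads by up to $\alpha$. With polylogarithmic reads it makes $O(\log n/\log\log n)$ writes, and it reaches $O(1)$ writes only with polynomially many reads. Is such a trade-off inherent? We give two frameworks, one for removing writes and one for proving that they cannot be removed.

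The first framework writes each update once, to a log, and stores almost nothing else. The changes that the update would have made are recomputed when needed. The difficulty is that a query starts from a memory location and must find the updates that touched it, while recomputation runs in the other direction. We solve this by function inversion, using tables much smaller than the log. The result is a black-box simulation of every *stratified* data structure (Theorem 3.2), a class that contains the whole oblivious group model. It also gives the geometric bounds in Table 1.

| Problem | Writes with $\alpha$-labeling [6] | Our writes |
|---|---|---|
| Interval stabbing, 3-sided and 2D range reporting | $O(\log n/\log\log n)$ | one record $+\,o(1)$ |
| Box sums, counting, reporting and selection in $\mathbb R^d$ | – | one record $+\,o(1)$ |
| Planar point location | – | one record $+\,o(1)$ |
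| Planar nearest neighbors (insertions only) | – | one record $+\,o(1)$ |

*Table 1: Amortized writes per update when the time per operation, and per reported object, is polylogarithmic. A record has $O(1)$ words. Our bounds are in expectation.*

The second framework shows that no such simulation exists in general. Let $w$ be the word size and $S$ the space. For every $\epsilon>0$ and all large enough $k$, we give an explicit problem with one-word updates that can be solved with $k$ writes and $O(k\log n)$ reads per operation. Any structure that averages $(1-\epsilon)k$ writes needs $\Omega(\min\{kn,\,w/\log S\})$ reads per query (Theorem 6.1). A variant shows that the exponent in our simulation is optimal. A similar bound holds for an ordinary augmented tree whose combining operation is not commutative (Theorem 7.1).

The results have two limitations. Our polylogarithmic factors have large exponents, so $\alpha$-labeling remains better for small $\omega$. The lower bounds need long words, unless the locations read by a query are independent of the data. For unrestricted queries with $w=\Theta(\log n)$ they give nothing. Extending Theorem 6.1 to that case for all $k$ would give a polynomial lower bound in the standard dynamic cell-probe model, which is a long-standing open problem.

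## 2 Preliminaries

### 2.1 Computation Models

**Asymmetric RAM.** Our upper bounds use the model of [5], with a large memory and a small memory of $O(\log n)$ words. *Writes* are writes to the large memory and *time* counts all instructions, so the work is $O(\text{time}+\omega\cdot\text{writes})$. A routine is *write-free* if it modifies only the small memory. A word holds an index, a coordinate or a weight, and a random index can be drawn in unit time. Non-orthogonal geometric inputs are in general position.

In the upper bounds, $n$ is the number of updates, known in advance, and all parameters are at most polynomial in $n$. Our structures always answer correctly. Query bounds are worst-case, and update bounds are amortized and expected. We write $[N]=\{0,\dots,N-1\}$.

**Cell-probe model.** Our lower bounds use a memory of $S$ cells of $w$ bits. Computation and scratch space are free, and each operation is told its step number. The structure may keep $M$ words between operations at no cost, and it may preprocess an initial table for free. It may be randomized but must not err. We count all writes, but only the reads made by queries.

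### 2.2 Previous Work

Word packing gives sublogarithmic update times in the plane. Chan and Tsakalidis [8] obtain $O(\log^{2/3+o(1)}n)$ for range reporting and $O(\log^{1/2+\epsilon}n)$ for 3-sided reporting. Ben-David et al. [2] save writes in graph connectivity by keeping a decomposition implicit.

Function inversion is due to Hellman [19] and Fiat and Naor [13]. Aronov et al. [1] and McCauley [26] used it to search sets that are not stored, and we take that idea from them. Kuszmaul and Kuszmaul [24] recently studied its space–time trade-off, including a dynamic version. We need only a classical static construction, which we analyze in full because we must count the writes made in building it.

Earlier lower bounds for asymmetric memory [5, 22] treat values as indivisible. The chronogram method [16, 25] needs only a bound on writes, but the query bounds obtained from it are polylogarithmic. The threshold results of [10, 28] count the reads of updates. So do the polynomial bounds of Frandsen, Hansen and Miltersen [14], who showed how long words help in lower bounds. Brody and Larsen [7] proved polynomial bounds for non-adaptive structures. We know of no earlier cell-probe bound, at any word size, that excludes constant writes with polylogarithmic reads for a problem solvable in polylogarithmic time.

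Our hard instances follow the depth-robust graphs of Erdős, Graham and Szemerédi [12]. Proofs of space [11] use such graphs with a random oracle. We use a fresh seed in each update instead.

## 3 General Techniques for Avoiding Writes

### 3.1 Function Inversion

The following table uses a new hash function at each position of a chain, as in [27].

**Lemma 3.1.** *Let $P$ be prime, and let $f:[P]\to[P]$ be computable by a write-free routine in time $\tau$. Suppose every preimage has at most $s$ elements, and let $2\ell s\le P$. In $O(P\log^2P/\ell+s\ell\log P)$ writes and $P\tau(s\ell\log P)^{O(1)}$ time we can build a table with the following property. Given $b$, a write-free search lists elements of $f^{-1}(b)$, possibly with repetitions, in time $\tau(s\ell\log P)^{O(1)}$. With probability at least $3/4$, the list is complete for every $b$.*

*Proof.* Choose independent random affine maps $g_1,\dots,g_{\ell-1}$ modulo $P$. Each is pairwise independent. Choose $m=\lfloor P/(2\ell s)\rfloor$ independent random starting points. A starting point $x_1$ defines the chain $x_{i+1}=g_i(f(x_i))$, whose *endpoint* is $f(x_\ell)$. Store the maps, and store the (endpoint, starting point) pairs in sorted order.

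To search for $b$, try each position $i$. Compute the endpoint that a chain with $f(x_i)=b$ would have, and look up one stored chain with that endpoint. Replay that chain and report its $x_i$ if $f(x_i)=b$. This finds $y$ whenever $y$ lies on a chain whose endpoint is unique.

Fix $y$, a chain $u$ and a position $i$. Then $\Pr[x_i^u=y]=1/P$. Two chains *merge* at the first position where their $f$-values agree, and they share an endpoint exactly when they merge. Given that two chains have not merged before position $j$, their $j$th elements form a uniform pair, so they merge at $j$ with probability at most $s/P$.

For another chain $v$, the probability that $x_i^u=y$ and that $u,v$ merge at $j$ is therefore at most $s/P^2$. For $j<i$ this uses the independence of $g_{i-1}$ from the earlier positions. For $j\ge i$ it follows from the uniformity of the pair at position $j$. Hence $x_i^u=y$ and $u$ has a unique endpoint with probability at least $(1-m\ell s/P)/P\ge1/(2P)$.

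For fixed $i$, these events are disjoint over $u$. For $i<i'$, the probability that $y$ occurs in some chain at position $i$ and in some chain at position $i'$ is at most $(m/P)^2$. By inclusion–exclusion, $y$ is found with probability at least

$$\frac{\ell m}{2P}-\frac12\Big(\frac{\ell m}{P}\Big)^2\ \ge\ \frac{\ell m}{4P}\ \ge\ \frac1{16s}.$$

We use $\lceil16s\ln(4P)\rceil$ independent copies, so every $y$ is found with probability at least $3/4$ overall. The copies contain $O(P\log P/\ell)$ pairs, which we sort by mergesort, and $O(s\ell\log P)$ maps. ∎

### 3.2 Implicit Sorting

We next sort items that are never written down. An item is an index in $[N]$. Write-free routines running in time $\tau$ compare two items in a total order and return the weight of an item. Weights lie in an abelian group whose elements occupy $O(1)$ words.

**Lemma 3.2.** *Let $K\ge2$ and $\Lambda=K\log N$. In $O(N/K)$ expected writes and $N\tau\Lambda^{O(1)}$ expected time we can build an index that returns the $r$th item, the rank of a given item, or the total weight of the first $r$ items. Each query is write-free and takes time $\tau\Lambda^{O(1)}$.*

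*Proof.* If $N\le\Lambda^{10}$, store nothing and answer by brute force. Otherwise choose $\lceil N/\Lambda\rceil$ random splitters and sort them, using $O(N/K)$ writes. Let $f(x)$ be the number of the bucket containing $x$, found by binary search. With probability $1-o(1)$, every bucket has at most $s=\lceil4K\log^2N\rceil$ items.

Extend $f$ by the identity to $[P]$, for a prime $P\in[N,2N]$. Apply Lemma 3.1 with $\ell=\lceil K\log^2N\rceil$, which costs $O(N/K)$ writes.

We can visit the distinct items listed for a bucket in increasing order without writing, by repeating the search once for each successive minimum. In this way compute the size and weight of each bucket, and store their prefix sums. If the sizes add up to $N$, the table is complete. Otherwise start again, which happens $O(1)$ times in expectation. A query locates the relevant bucket by binary search and visits its items. ∎

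### 3.3 Box Sums over a Log

An *entry* is a weighted point of $\mathbb R^d$, for constant $d$. A *box sum* is the total weight of the entries in an axis-parallel box.

**The static case.** Suppose each of $N$ entries can be computed by a write-free routine in time $\tau$. We represent a range tree [4] on them implicitly. First apply Lemma 3.2 in each coordinate, breaking ties by index, to obtain rank functions $r_1,\dots,r_d$.

Let $h=\lceil\log N\rceil+1$. For each entry $e$ and each $(j_1,\dots,j_{d-1})\in[h]^{d-1}$, form an item with the weight of $e$ and the key

$$\big(j_1,\dots,j_{d-1},\ \lfloor r_1(e)/2^{j_1}\rfloor,\dots,\lfloor r_{d-1}(e)/2^{j_{d-1}}\rfloor,\ r_d(e)\big).$$

Apply Lemma 3.2 to these items in lexicographic order, with parameter $Kh^{d-1}$. The total number of writes is $O(N/K)$.

A query converts its box to rank space by binary search and splits each of the first $d-1$ sides into at most $2h$ dyadic intervals. Each resulting box corresponds to a contiguous run of items. We find the run by binary search and obtain its weight as a difference of two prefix sums. The query time is $\tau(K\log N)^{O(1)}$.

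**The dynamic case.** Now let each update append a record to a log, and let each record determine at most $\kappa$ entries. We pad with entries of weight zero. Following Bentley and Saxe [3], after $T$ updates we divide the log into *blocks* according to the binary representation of $T$. Each new block gets the static index, with parameter $K\kappa\log n$.

A block is an interval of the log, so nothing is copied. Its index is placed at an address computed from the interval, so no directory is needed. Each record belongs to at most $\log n+1$ blocks over time, and a query adds the answers of the current blocks. This proves the following theorem.

**Theorem 3.1.** *Suppose each record determines at most $\kappa$ entries, each computable by a write-free routine in time $\tau$. For every $K\ge2$, box sums over all entries can be maintained by appending the records and making $O(1/K)$ further writes per update. Updates and queries take time $\tau(\kappa K\log n)^{O(1)}$, and queries are write-free.*

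The routine may consult other data structures, provided that it always returns the same entries for a given record.

The construction also parallelizes. Apart from sorting and prefix sums on the stored arrays, it consists of independent loops over splitters, chains and buckets. When $\kappa$, $K$ and $\tau$ are polylogarithmic, a block can therefore be built in polylogarithmic expected depth.

### 3.4 Stratified Data Structures

**Definition 3.1.** A data structure is *$c$-stratified* if its memory is divided into strata $1,\dots,c$, initially zero, and each update runs routines $U_1,\dots,U_c$ in order. Routine $U_i$ may read the update record, the step number, a read-only table and the strata below $i$. It uses the small memory for scratch space and issues instructions $\mathrm{set}(a,x)$ and $\mathrm{add}(a,x)$ to cells $a$ of stratum $i$. Addition is in a fixed abelian group. Queries are write-free and may read everything.

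The case $c=1$ contains the oblivious group model [15], including Fenwick trees, range trees over a grid, and linear sketches.

**Theorem 3.2.** *Let $c$ be constant and $K\ge2$. A $c$-stratified structure with update time $t$ and query time $t_q$ can be simulated by appending each record to a log and making $O(1/K)$ further writes per update. Updates take time $(tK\log n)^{O(c)}$ and queries take time $t_q(tK\log n)^{O(c)}$.*

*Proof.* We use one instance of Theorem 3.1 for each stratum, and update the instances in increasing order. Suppose the $j$th instruction of $U_i$ at step $T$ has address $a$ and argument $x$, where $j\in[t]$. It becomes an entry at the point $(a,tT+j)$, with weight $(1,x)$ for a set and $(0,x)$ for an add.

We can then read cell $a$ as it was at the end of any step. Binary search with the first component of the weights finds the last set instruction up to that step, if there is one. Summing the second components from that instruction onward gives the value.

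To compute an entry of stratum $i$ for step $T$, rerun $U_i$ while reading the lower strata as of the end of step $T$. This always gives the same entry. If reading a cell in a stratum at most $i$ takes time $\tau_i$, then $\tau_i\le t\,\tau_{i-1}(tK\log n)^{O(1)}$, with $\tau_0=1$. The bounds follow. ∎

## 4 Geometric Data Structures

We identify an object by the step at which it was inserted, and a deletion record contains this identifier. Throughout this section $K$ is polylogarithmic in $n$.

### 4.1 Augmented Trees

Inserting a point $p$ of weight $x$ at step $i$ gives the entry $(p,i)\in\mathbb R^{d+1}$ with weight $(1,x)$. Deleting it gives the same entry with the opposite weight. Box sums then give the number and total weight of the live points in any box. To report these points, repeatedly find the next live identifier in the box by binary search on the last coordinate.

To find the $r$th smallest value of one coordinate in a box, search the sorted order of that coordinate in each block. We look for the smallest value $v$ such that at least $r$ live points of the box have coordinate at most $v$. The least value found over all blocks is the answer.

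Three-sided queries are a special case of box queries. Stabbing a set of $d$-dimensional boxes is a box query in dimension $2d$. This covers the queries that [6] answers with interval trees, priority search trees and range trees.

### 4.2 Planar Point Location

We maintain disjoint segments, and a query asks for the segment directly above a point. The structure has three layers.

The first layer applies Theorem 3.1 to the pairs (identifier, deletion step). It tells us whether a given segment was live at a given step.

The second layer is an implicit segment tree for each block. The segments of the block that are live when it is created do not cross. Sort the $x$-coordinates of the block implicitly, and assign each of these segments to its $O(\log n)$ canonical slabs. Apply Lemma 3.2 to the (segment, slab) pairs, ordered by slab and then vertically, with unused indices placed last. We keep these indexes even after their blocks are merged.

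The third layer is another instance of Theorem 3.1. A deletion produces the entries (block, rank) for all pairs of the deleted segment in the block that contains it at that step. These entries never change.

A query examines each current block and each canonical slab containing the query point. It finds the first pair above the point by binary search. A second binary search, using counts from the third layer, finds the first rank from there on that has not been deleted. The lowest segment found is the answer. Increasing $K$ by a polylogarithmic factor pays for all pairs and all rebuilds.

### 4.3 Nearest Neighbors

Here only insertions are allowed, so it suffices to index one block of $N$ points. Small blocks are simply scanned.

Choose a random sample $R$ of $\lceil N/K\rceil$ points. Store its Delaunay triangulation, with an unbounded triangle for each hull edge. A point *encroaches* on a triangle if it lies in its circumdisk, which is a halfplane for an unbounded triangle. Triangulate each Voronoi cell as a fan from its site, and build a point location structure for the fans. This takes $O((N/K)\log N)$ writes [4].

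Locating a point $y$ gives its nearest sample point $s$ and the two other corners of its fan triangle, which may be at infinity. These corners correspond to Delaunay triangles $\Delta_1,\Delta_2$. Any point $p$ closer to $y$ than $s$ encroaches on $\Delta_1$ or $\Delta_2$. Indeed, the halfplane of locations closer to $p$ than to $s$ contains $y$ but not $s$, so it contains one of the two corners.

Taking $y=p$ finds one triangle encroached on by a given $p\notin R$. All such triangles form a tree in the dual graph, and we can walk around this tree without writing. Call $p$ *heavy* if the walk has more than $K$ steps.

By Clarkson and Shor [9], the expected total number of encroachments is $O(N)$, and with high probability each triangle has $O(K\log N)$ of them. So $O(N/K)$ points are heavy in expectation, and we store them in an ordinary nearest neighbor structure. For the other points, apply Lemma 3.2 with parameter $K^2$ to the pairs (point, step of its walk), ordered by the triangle visited. Start again if the run of some triangle is longer than $O(K\log N)$.

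A query compares $s$, the nearest heavy point, and the points in the runs of $\Delta_1$ and $\Delta_2$. Together with the previous two subsections, this gives the following theorem.

**Theorem 4.1.** *For every constant $a$, each problem in Table 1 can be solved by appending one record and making $O(\log^{-a}n)$ further writes per update. The time per update, per query and per reported object is polylogarithmic.*

In particular, an update takes the optimal $O(\omega)$ work once $\omega$ exceeds a suitable power of $\log n$.

## 5 General Techniques for Lower Bounds

Let $q$ be a prime with $2^{w-1}<q\le2^w$, and let $\mathbb F=\mathbb F_q$. Our hard inputs start with a table of $n$ independent uniform vectors in $\mathbb F^k$, followed by $N$ *steps*. Step $T$ is an update carrying an independent random *seed*, followed by a query whose answer lies in $\mathbb F^k$. Let $Z$ be the list of all seeds.

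### 5.1 Fixing the Cells Read by a Query

The memory *at time $T$* is the memory just after the $T$th update. Call $T$ *$\rho$-light* if, for every $m\le T$, at most $\rho m$ writes occur between times $T-m$ and $T$. For a set $X$ of cells, let $E(T,X)$ be the event that $T$ is $\rho$-light and the $T$th query reads only cells of $X$.

**Lemma 5.1.** *Let $0<\beta<1/2$, $N\ge4n/\beta^2$ and $1\le t\le S$. Suppose that $\Pr[E(T,X)]\le\beta^2/(4S^t)$ for every deterministic structure, every $T\ge n$ and every set $X$ of $t$ cells. Then every structure making at most $(1-2\beta)\rho N$ writes in expectation makes at least $\beta^2Nt/2$ query reads in expectation.*

*Proof.* By Markov's inequality, with probability at least $\beta$ there are at most $(1-\beta)\rho N$ writes. Consider the number of writes up to time $T$, minus $\rho T$. Its running minimum decreases only at light times, and by at most $\rho$ each time. So in this case at least $\beta N$ times are light.

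The expected number of light times is thus at least $\beta^2N$. At most $\beta^2N/4$ of them precede $n$. Fix the coins and take a union bound over $X$. This shows that the expected number of light $T\ge n$ whose query reads at most $t$ cells is at most $\beta^2N/4$. The query at every remaining light time reads more than $t$ cells. ∎

From now on we fix a deterministic structure, $T$ and $X$. We will list some unlikely exceptional events and show that $E(T,X)$ cannot occur outside them.

### 5.2 Tracking Surprise

For discrete random variables $A$ and $V$, the *surprise* $h(A\mid V)$ is $-\log_q\Pr[A\mid V]$, evaluated at their actual values. It is a nonnegative random variable and satisfies the chain rule. We use three standard facts.

- **(S1)** $h(A\mid V,V')\ge h(A\mid V)-h(V'\mid V)$.
- **(S2)** If $V$ determines a set of size at most $q^r$, then the probability that $A$ lies in this set and $h(A\mid V)>r+1$ is at most $1/q$.
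- **(S3)** The probability that $h(A\mid V,V')>h(A\mid V)+\zeta$ is at most $q^{-\zeta}$.

The first is the chain rule, and the second is a union bound. The third is Markov's inequality, since $\Pr[A\mid V]/\Pr[A\mid V,V']$ has expectation at most one.

We apply (S2) to three counts.

1. The contents of $X$ take at most $q^{2t}$ values.
2. If $T$ is light, the contents of $X$ at time $T-m$ leave at most $(2qt)^{\rho m}$ possibilities for its contents at any given later time up to $T$.
3. If the query reads only $X$, the contents of $X$ at time $T$ leave at most $q^{2M}$ possibilities for the answer.

## 6 A Sharp Threshold for Writes

Fix $\epsilon\in(0,1)$ and put $\eta=\epsilon/100$. Let $B\ge2/\eta$ be a power of $4$, let $n=B^{L+1}$, and assume $\eta k\ge3$.

### 6.1 The Problems

Each update creates a node, whose value is computed from its seed and the values of earlier nodes. This is what happens in a functional augmented tree with shared subtrees.

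**The children.** For every square $m$ there is an explicit regular bipartite graph $H_m$ on $m+m$ vertices, of degree $O_\eta(1)$, in which any two sets of size at least $\eta m/2$ on opposite sides are joined by an edge. A constant power of the Margulis–Gabber–Galil expander has this property, by the expander mixing lemma [17, 20].

For $0\le j\le L$, divide the steps into aligned blocks of length $B^j$. If $j<L$, the *scale-$j$ children* of step $v$ are its $H_{B^j}$-neighbors in each of the $B+1$ preceding blocks. Its scale-$L$ children are its $H_{B^L}$-neighbors in each of the $B$ blocks of the table. Missing children have value zero.

**The values.** Given $D$ vectors in $\mathbb F^k$, let $f$ be the polynomial whose coefficient list is their concatenation $p$. Define

$$\Phi_z(p)=\big(f(z),f'(z),\dots,f^{(k-1)}(z)\big).$$

The seed $z_v$ of step $v$ is uniform in $\mathbb F$. We consider two problems, padding with zero vectors so that $D$ is fixed.

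- In the *flat* problem, $x_v$ is $\Phi_{z_v}$ applied to the children of $v$ at all scales. The query returns $x_v$.
- In the *layered* problem, step $v$ has values $x_v^{(0)},\dots,x_v^{(L)}$. The value $x_v^{(j)}$ is $\Phi_{z_v}$ applied to the values $x_u^{(j+1)}$ of its scale-$j$ children $u$, or to table entries if $j=L$. The query returns $x_v^{(0)}$.

To treat both at once, we write $x_v^{(j)}=x_v$ in the flat problem.

**The windows.** Let $W_0=\{T\}$. For $1\le j\le L$, let $W_j$ be the $B^j$ steps just before $W_{j-1}$. Let $W_{L+1}$ be the table.

**Lemma 6.1.** *If $A\subseteq W_j$ and $|A|\ge\eta B^j$, then fewer than $\eta B^{j+1}$ members of $W_{j+1}$ fail to be scale-$j$ children of members of $A$.*

*Proof.* The set $A$ has at least $\eta B^j/2$ members in one block. Suppose $U\subseteq W_{j+1}$ consists of at least $\eta B^{j+1}$ non-children. If $j<L$, discard the members of $U$ in the block where $W_j$ starts. This discards at most $B^j\le\eta B^{j+1}/2$ members. The rest lie in $B$ blocks, so one of these blocks contains at least $\eta B^j/2$ of them. It is joined to the block chosen for $A$ by a copy of $H_{B^j}$, which is a contradiction. ∎

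### 6.2 Unsurprising Values Reveal Their Children

We use the following theorem of Kalev and Ta-Shma [23], which follows the lossless condenser of [18]. If $15\le k\le Dk\le q$, then any $r$ vectors $p\in\mathbb F^{Dk}$ produce at least

$$r\Big(q-\tfrac12Dk(k+1)(qr)^{1/(k+1)}\Big)$$

distinct pairs $(z,\Phi_z(p))$. We call these pairs their *neighbors*. Put $\delta=Dk^2q^{-\eta}$. It follows that any $r\le q^{(1-\eta)k-1}$ vectors have at least $\lceil(1-\delta)q\rceil\, r$ neighbors.

**Lemma 6.2.** *Let $\sigma=(1-2\eta)k$. For every set $Q$ of at most $q^{\sigma+1}$ pairs there is a function $\mathrm{Dec}$ such that, for every $p$,*

$$\Pr_z\big[(z,\Phi_z(p))\in Q\ \text{ and }\ \mathrm{Dec}(z,\Phi_z(p))\ne p\big]\le2\delta.$$

*Proof.* Assume $2\delta<1$. Let $\mathcal L$ be the set of vectors with more than $2\delta q$ neighbors in $Q$. The claim holds for $p\notin\mathcal L$, however $\mathrm{Dec}$ is defined.

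Put $r=\lceil q^{\sigma+1}\rceil$, which is at most $q^{(1-\eta)k-1}$. Any $r$ members of $\mathcal L$ would have at most $r+(1-2\delta)qr<(1-\delta)qr$ neighbors. Hence $|\mathcal L|<r$, and the expansion bound applies to every subset of $\mathcal L$. By Hall's theorem, we can give each $p\in\mathcal L$ at least $(1-\delta)q$ of its neighbors, with no neighbor given twice. Let $\mathrm{Dec}$ map these neighbors to $p$. ∎

### 6.3 The Lower Bound

**Theorem 6.1.** *For every $\epsilon\in(0,1)$ there is a constant $C$ such that the following holds for both problems. Let $k,B\ge C$, $N\ge Cn$, $S\ge kN$, $w\ge C\log S$ and $M\le k/C$. Any structure making at most $(1-\epsilon)kN$ writes in expectation makes*

$$\Omega_\epsilon\big(\min\{kn,\ w/\log S\}\big)$$

*expected reads per query on average, however many reads its updates make.*

*Proof.* We apply Lemma 5.1 with

$$\beta=\epsilon/4,\qquad\rho=(1-\epsilon/2)k,\qquad t=\lfloor\min\{kn/4,\ \eta w/(2\log S)\}\rfloor.$$

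Note that $(1-2\beta)\rho\ge(1-\epsilon)k$. For large $C$ we also have $2t\le q^\eta$, $Dk\le q$ and $M\le\eta k$.

Let $Y_j=(x_v^{(j)})_{v\in W_j}$, and let $Y_{L+1}$ be the table. Let $V_{L+1}$ consist of $Z$ and the contents of $X$ at the time just before $W_L$. Obtain $V_j$ from $V_{j+1}$ by adding the contents of $X$ at the last time in $W_j$. Assume $E(T,X)$. We show by downward induction that, outside the exceptional events of (S2) and Lemma 6.2,

$$h(Y_j\mid V_j)\ \ge\ (\epsilon/4)\,kB^j. \tag{1}$$

For $j=L+1$, facts (S1) and (S2) give $h(Y_{L+1}\mid V_{L+1})\ge kn-2t-1$, which suffices. Now assume (1) for $j+1$.

*Weak steps reveal their children.* For $v\in W_j$, let $G_v$ consist of $V_{j+1}$ and the values $x_u^{(j)}$ for $u\in W_j$ with $u<v$. Call $v$ *weak* if $h(x_v^{(j)}\mid G_v)\le\sigma$. Let $p_v$ be the argument of $\Phi_{z_v}$ in the definition of $x_v^{(j)}$.

Let $G_v^-$ be $G_v$ with the seeds of step $v$ and of later steps removed. The removed seeds are independent of $(G_v^-,p_v)$, and those after $v$ do not affect the conditional distribution of $x_v^{(j)}$. Given $G_v^-$, at most $q^{\sigma+1}$ pairs $(z_v,x_v^{(j)})$ make $v$ weak. Apply Lemma 6.2 to this set of pairs. Except with probability $2\delta$, if $v$ is weak then $p_v$ equals a fixed function of $G_v$ and $x_v^{(j)}$.

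*Few steps are weak.* Suppose at least $\eta B^j$ steps of $W_j$ are weak. Together, $V_{j+1}$ and $Y_j$ determine which steps are weak, and they determine the values of the children of those steps. By Lemma 6.1, fewer than $\eta B^{j+1}$ vectors of $Y_{j+1}$ remain.

So $Y_{j+1}$ lies in a set determined by $V_{j+1}$ of size at most $q^{kB^j+\eta kB^{j+1}}$. By (S2), $h(Y_{j+1}\mid V_{j+1})\le3\eta kB^{j+1}$, which contradicts (1) for $j+1$. Thus fewer than $\eta B^j$ steps are weak, and the chain rule gives

$$h(Y_j\mid V_{j+1})\ \ge\ (1-\eta)\sigma B^j\ \ge\ (1-3\eta)kB^j.$$

*The writes reveal too little.* The windows $W_0,\dots,W_j$ contain at most $(1+\eta)B^j$ steps. Since $T$ is light and $2qt\le q^{1+\eta}$, fact (S2) gives

$$h(V_j\mid V_{j+1})\ \le\ (1+\eta)^2\rho B^j+1\ \le\ (1-\epsilon/2+4\eta)kB^j.$$

By (S1), $h(Y_j\mid V_j)\ge(\epsilon/2-7\eta)kB^j$. This proves (1).

For $j=0$, inequality (1) says that the answer has surprise at least $\epsilon k/4$ given $V_0$. But the query reads only $X$, so (S2) bounds this surprise by $2M+1\le3\eta k$. This is a contradiction.

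Therefore $\Pr[E(T,X)]\le2\delta n+(2L+4)/q=O_\epsilon(S^{O(1)}q^{-\eta})$. Since $S^t\le2^{\eta w/2}$ and $w\ge C\log S$, the hypothesis of Lemma 5.1 holds for large $C$. ∎

**Corollary 6.1.** *For $w\ge kn\log S$, and with the other parameters as in Theorem 6.1, the following hold.*

1. *The flat problem with constant $B$ can be solved with $k$ writes and $O(k\log n)$ reads per step. With $(1-\epsilon)k$ writes per step, it requires $\Omega(kn)$ reads per query.*
2. *There is a constant $k$ such that, for every constant $c$, some $c$-stratified structure has update time $t$ and query time $O(1)$, while every simulation with at most $k/2$ writes per step has query time $\Omega(t^c)$. Thus the exponent in Theorem 3.2 is optimal up to a constant factor.*

*Proof.* For the first part, store every $x_v$, and note that $D=O(\log n)$. For the second part, use the layered problem with $L=c-1$ and store $x_v^{(j)}$ in stratum $c-j$. With unit-cost field operations, the update time is $t=\Theta(B)$, and $n=B^c$. ∎

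**Data-independent queries.** Suppose the cells read by a query depend only on the step number and the coins. Then Lemma 5.1 needs no union bound over $X$, and we may take $t=\lfloor kn/4\rfloor$. The bound $\Omega(kn)$ then holds already for $w=\Theta(\log S)$, and the updates remain unrestricted.

## 7 Non-Commutative Augmented Trees

We now show that Section 4.1 needs commutativity even in one dimension. Consider $n=2^L$ items, where item $i$ has a fixed color $a_i\in\mathbb F^k$ and a transparency $z_i\in\mathbb F^*$. An update sets one transparency. The *composite* of an interval $s$ is

$$x_s=\sum_{i\in s}\Big(\prod_{l\in s,\ l<i}z_l\Big)a_i,$$

and the query asks for the composite of the whole array.

An augmented tree with the associative operation $(z,x)(z',x')=(zz',\,x+zx')$ solves this problem with $O(k\log n)$ reads and writes per update. The commutative analogue $\sum_{i\in s}z_ia_i$ needs only $O(1)$ writes by Theorem 3.1, since a record can store $i$ and the change in $z_i$.

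**Theorem 7.1.** *There is a constant $C$ such that the following holds. Let $k\ge40$, $N\ge64n$, $S\ge kN$, $w\ge C\log n\log S$ and $M\le k/10$. Any structure for composites making at most $kN/(128(L+1))$ writes in expectation makes*

$$\Omega\big(\min\{kn,\ w/(\log n\log S)\}\big)$$

*expected reads per query on average.*

*Proof.* Step $\tau$ assigns a uniform nonzero seed to the position given by the bit reversal of $\tau\bmod n$. We apply Lemma 5.1 with $\beta=1/4$ and

$$\zeta=\frac1{64(L+1)},\qquad\rho=\zeta k,\qquad t=\lfloor\min\{kn/8,\ \zeta w/(2\log S)\}\rfloor.$$

For $0\le j\le L$, cut the array after each position updated in the $2^j$ steps ending at $T$. Call the resulting partition $\mathcal P_j$. There is one cut in each aligned block of length $n/2^j$, so every part has length at most $2n/2^j$. The composites of these parts at time $T$ are already determined at time $T-2^j$. The parts of $\mathcal P_L$ are single items. Let $\mathcal P_{-1}$ have the whole array as its only part.

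Let $V_j$ consist of $Z$ and the contents of $X$ at times $T-2^L,\dots,T-2^j$. Let $V_{-1}$ also include the contents at time $T$.

For a partition $\mathcal P$, order the scalars $x_{s,i}$ first by coordinate $i$ and then by part $s$, from left to right. Let $h_{s,i}$ be the surprise of $x_{s,i}$ given $V$ and all preceding scalars. Define

$$\Psi(\mathcal P,V)=\sum_{s,i}\frac{|s|}{n}\min\{1,h_{s,i}\}.$$

Initially $\Psi(\mathcal P_L,Z)=k$. We bound the loss from two kinds of change, outside exceptional events.

*Extending $V$.* Suppose the added information has surprise at most $\Gamma$, and $\mathcal P$ has at most $g$ parts, each of length at most $\lambda n$. By (S1), the sum of the $h_{s,i}$ falls by at most $\Gamma$. By (S3), no term rises by more than $\zeta$. So $\Psi$ falls by at most $\lambda(\Gamma+\zeta kg)$.

*Passing from $\mathcal P_j$ to $\mathcal P_{j-1}$ with $V=V_j$.* Let a new part $s$ consist of the old parts $s_1,\dots,s_r$. Then $x_s=\sum_b\mu_bx_{s_b}$, where $\mu_1=1$ and each ratio $\mu_{b+1}/\mu_b$ contains its own seed from after time $T-2^j$. Given the earlier history, $\mu_2,\dots,\mu_r$ are therefore independent and uniform in $\mathbb F^*$. Two distinct tuples of scalars have the same image under this linear map with probability at most $1/(q-1)$.

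We argue as in the leftover hash lemma [21]. Fix a coordinate $i$, and condition on $V_j$ and on the old scalars preceding $x_{s_1,i}$. The actual tuple $(x_{s_b,i})_b$ has conditional probability $\pi=q^{-\sum_bh_{s_b,i}}$, which does not depend on the new seeds. The other tuples with the same image have total conditional probability at most $2/q$ in expectation. Except with probability $2q^{-\zeta}$, the image therefore has conditional probability at most $\pi+q^{\zeta-1}$. As $q^\zeta\ge2$, its surprise is at least $\min\{1,\sum_bh_{s_b,i}\}-2\zeta$.

The preceding new scalars are functions of what we conditioned on. So (S3) gives

$$h_{s,i}\ \ge\ \min\Big\{1,\sum_bh_{s_b,i}\Big\}-3\zeta.$$

Since $|s|=\sum_b|s_b|$, the potential falls by at most $3\zeta k$.

*The total loss.* Assume $E(T,X)$. Extending $Z$ to $V_L$ has $\Gamma=2t+1$, $\lambda=1/n$ and $g=n$, so it costs at most $k/4+1+\zeta k$.

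For $j=L,\dots,0$, we pass to $\mathcal P_{j-1}$ and then extend $V_j$ to $V_{j-1}$. This extension has $\Gamma=2\rho2^j+1$, $\lambda=4/2^j$ and $g=2^j$. The two changes together cost at most $8\rho+7\zeta k+4/2^j$. Hence

$$\Psi(\mathcal P_{-1},V_{-1})\ \ge\ k-k/4-9-8(L+1)(\rho+\zeta k)\ =\ k/2-9.$$

This potential is at most the surprise of the answer given $V_{-1}$. By (S2), that surprise is at most $2M+1\le k/5+1$, which is a contradiction for $k\ge40$.

There are $O(kn)$ exceptional events, each of probability at most $2q^{-\zeta}$. Since $S^t\le2^{\zeta w/2}$, Lemma 5.1 applies for large $C$. ∎

For example, take $k=\log^2n$ and long words. The ordinary tree has polylogarithmic cost, yet every structure with $o(\log n)$ writes per update needs $\Omega(kn)$ reads per query.

## 8 Conclusions

We have shown that the augmented trees of [6] need only a constant number of writes per update, with polylogarithmic time. The same holds for orthogonal range searching in every fixed dimension and for every structure with constantly many strata and polylogarithmic operations. With long words, the slowdown must grow exponentially in the number of strata, and some efficient structures cannot give up even a small fraction of their writes.

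Three questions remain open. The first is whether constant writes are compatible with $O(\log n)$ reads for interval trees and priority search trees. The second is whether planar nearest neighbors can also support deletions with constant writes and polylogarithmic reads. The third is whether $\alpha$-labeling is optimal for non-commutative augmentations of constant size, which Theorem 7.1 does not cover.
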